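# The $L^2$-index of a Dirac operator that is positive at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be a generalized Dirac operator on a complete manifold whose curvature term is uniformly positive outside a compact set. We prove that its $L^2$-index on every Galois covering is rational, and that the only primes in the denominator are orders of elements of the deck group. Using the recent $\ell^1$-Bass theorem, we also prove Atiyah's equality $\operatorname{Ind}_{(2)}\tilde D=\operatorname{Ind}D$ for every torsion-free group. No form of the Baum–Connes conjecture is assumed. Consequently, the Cheeger–Gromov rho invariant of a spin manifold of positive scalar curvature is always rational, and vanishes for torsion-free groups.

## 1. Introduction

Let $(M,g)$ be a complete connected Riemannian manifold of even dimension $n$. Let $D$ be the Dirac operator of a graded Dirac bundle $S=S^+\oplus S^-$, so that $D^2=\nabla^*\nabla+\mathcal R$. Throughout we assume
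$$\mathcal R\ge\kappa>0\quad\text{outside a compact set }K.\tag{H}$$
Then $\operatorname{Ind}D=\dim\ker D^+-\dim\ker D^-$ is defined [GL]. Let $\pi:\tilde M\to M$ be a Galois covering, possibly disconnected, with countable group $\Gamma$, and let $\tau$ be Atiyah's trace [A]. Benameur [B1, Theorem 1.1] showed that $1_{[0,\epsilon]}(\tilde D^2)$ has finite trace for some $\epsilon>0$. This defines the real number
$$\operatorname{Ind}_{(2)}\tilde D=\dim_\Gamma\ker\tilde D^+-\dim_\Gamma\ker\tilde D^-.$$
Let $\Lambda^\Gamma\subset\mathbb Q$ be the ring obtained from $\mathbb Z$ by inverting the orders of the finite subgroups of $\Gamma$.

### Previous results

All the earlier results I know of about the value of this index assume something about an assembly map.

* If $\Gamma$ is torsion-free and its maximal Baum–Connes map is rationally onto, then $\operatorname{Ind}_{(2)}\tilde D=\operatorname{Ind}D$ [B1, Theorem 1.5]. This hypothesis excludes all infinite groups with property (T).
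* If the reduced Baum–Connes map is onto, then [B1, Theorem 1.2] and Lück's theorem [L] give $\operatorname{Ind}_{(2)}\tilde D\in\Lambda^\Gamma$.
* Wang, Xie and Yu [WXY] construct an index in $K_*(\ell^1\Gamma)$, so that the Bost conjecture can be used instead. They need a cylindrical end whose scalar curvature is large compared with the growth of $\Gamma$.
* For torsion-free groups with bijective maximal assembly map, the $L^2$-rho invariant of a positive scalar curvature metric vanishes [PS, BR].

Benameur asked whether the equality of the indices, the integrality of the $L^2$-index, and the vanishing of the rho invariant hold for all torsion-free groups ([B1, §6.2], [B2, §1]). They cannot be deduced from a general theorem about $C_r^*\Gamma$. The preprints [O3] construct projections of irrational trace, and projections of non-integral trace for torsion-free groups.

### New results

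**Theorem A.** *Assume (H). There are finitely many conjugacy classes $C_1,\dots,C_k$ of nontrivial elements of finite order in $\pi_1M$, and numbers $a_i\in\mathbb C$, such that every Galois covering, with monodromy $\mu:\pi_1M\to\Gamma$, satisfies*
$$\operatorname{Ind}D-\operatorname{Ind}_{(2)}\tilde D=\sum_{i:\ \mu(C_i)\ne\{1\}}a_i .$$
*In particular, $\operatorname{Ind}_{(2)}\tilde D=\operatorname{Ind}D$ whenever $\Gamma$ or $\pi_1M$ is torsion-free.*

**Theorem B.** *Assume (H). For every countable group $\Gamma$ and every Galois $\Gamma$-covering,*
$$\operatorname{Ind}_{(2)}\tilde D\in\Lambda^\Gamma .$$

**Corollary C.** *Let $Y$ be a closed odd-dimensional spin manifold of positive scalar curvature, with a Galois $\Gamma$-covering. Then $\rho_{(2)}(Y)=\eta_{(2)}(\tilde D_Y)-\eta(D_Y)$ lies in $2\Lambda^\Gamma$. If $\Gamma$ is torsion-free, then $\rho_{(2)}(Y)=0$.*

These results answer the three questions. Section 6 shows that both theorems fail if (H) is weakened to $\mathcal R\ge0$ near infinity.

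### Inputs and credit

Theorem A and the last sentence of Corollary C use the following result from a 2026 preprint, which I do not reprove. For an idempotent matrix $e$ over $\ell^1G$ and a conjugacy class $C$, put $\tau_C(e)=\sum_{\gamma\in C}\operatorname{tr}e(\gamma)$.

**The $\ell^1$-Bass theorem** [O1, Theorem 1.1]. *For every discrete group $G$ and every such $e$, the numbers $\tau_C(e)$ vanish outside finitely many conjugacy classes, all consisting of elements of finite order.*

This was known earlier for groups with rationally surjective Bost map [BCM]. The new step towards Theorem A is the construction of an $\ell^1$-index under (H) alone. Heat kernel estimates were used for a related $\ell^1$ problem, simplicial volume, in [M1].

Theorem B is independent of [O1], so integrality for torsion-free groups does not rest on that preprint. Its proof enlarges the metric with little loss of scalar curvature. This idea, and its implementation by iterated graph deformations, come from [O2] and [M2], where they give vanishing theorems for closed manifolds. Section 4 proves the version needed here in full. The new step is to perform the deformation over a compact abelian group of colourings. This puts a copy of the index in the image of the assembly map of a larger group.

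Auxiliary notation is local to each section.

## 2. Heat kernel domination and finiteness

Fix $0\le V\in C_c^\infty(M)$ with $\mathcal R+V\ge\kappa$ everywhere. Let $k_t$ and $\tilde k_t$ be the minimal scalar heat kernels of $M$ and $\tilde M$. We use two standard facts (see [HSU, Gü] for the first).

* If $\mathcal W\ge c$ is a smooth Hermitian endomorphism, then $\nabla^*\nabla+\mathcal W$ is essentially self-adjoint on $\tilde M$. Its heat kernel has norm at most $e^{-ct}\tilde k_t(x,y)$.
* $\sum_{\gamma}\tilde k_t(x,\gamma y)=k_t(\pi x,\pi y)$.

They give an explicit form of [B1, Theorem 1.1] that is uniform in the covering.

**Proposition 2.1.** *For $0\le\lambda<\frac n{n-1}\kappa$, the projection $E=1_{[0,\lambda]}(\tilde D^2)$ satisfies*
$$\tau(E)\le\frac{\operatorname{rk}(S)\,e^{\lambda+\|V\|_\infty}}{\kappa-\frac{n-1}n\lambda}\int_MV(x)\,k_1(x,x)\,dx .$$

*Proof.* Since $|\tilde Ds|^2\le n|\nabla s|^2$, the Weitzenböck formula gives
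$$\tfrac{n-1}n\|\tilde Ds\|^2\ge\kappa\|s\|^2-\langle Vs,s\rangle$$
for compactly supported $s$, and hence on $\operatorname{Dom}\tilde D$. Thus $(\kappa-\frac{n-1}n\lambda)E\le EVE$. Moreover,
$$\tau(EVE)=\tau(V^{1/2}EV^{1/2})\le e^\lambda\,\tau(V^{1/2}e^{-\tilde D^2}V^{1/2}).$$
Now apply the two facts, using $\mathcal R\ge-\|V\|_\infty$. ∎

## 3. The $\ell^1$-index and the proof of Theorem A

**Theorem 3.1.** *Under (H), one can assign to each Galois covering a class $\operatorname{Ind}^\Gamma_1D\in K_0(\ell^1\Gamma)$ such that:*

1. *$\tau_{\{1\}}(\operatorname{Ind}_1^\Gamma D)=\operatorname{Ind}_{(2)}\tilde D$;*
2. *for each normal subgroup $\Gamma_0$, the map $\ell^1\Gamma\to\ell^1(\Gamma/\Gamma_0)$ sends $\operatorname{Ind}_1^\Gamma D$ to $\operatorname{Ind}_1^{\Gamma/\Gamma_0}D$.*

*Proof.* We write $D$ for $\tilde D$.

**The algebra.** For a $\Gamma$-invariant measurable kernel $a$ on $\tilde M\times\tilde M$, put
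$$|a|_\Gamma(\pi x,\pi y)=\sum_\gamma|a(x,\gamma y)|,\qquad\|a\|=\big\||a|_\Gamma\big\|_{L^2(M\times M)}.$$
The kernel $|ab|_\Gamma$ is bounded by the composition of $|a|_\Gamma$ and $|b|_\Gamma$. Hence the kernels of finite norm form a Banach $*$-algebra $\mathcal A$. Its elements are bounded on $L^2(\tilde M,S)$ by Young's inequality, and they are $\tau$-Hilbert–Schmidt.

A fundamental domain and a measurable trivialization of $S$ identify $\mathcal A$ with $L^2(\Omega\times\Omega;\ell^1\Gamma)$, where $\Omega=M\times\{1,\dots,\operatorname{rk}S\}$. Approximation by step functions shows that $\mathcal A$ is the closure of an increasing union of matrix algebras over $\ell^1\Gamma$, each a corner of the next. Thus $K_0(\mathcal A)=K_0(\ell^1\Gamma)$.

Put $G=(D^2+V)^{-1}$. By Section 2,
$$|G|_\Gamma\le\int_0^\infty e^{-\kappa t}k_t\,dt.\tag{3.1}$$
The right side is the kernel of a bounded operator on $L^2(M)$. Therefore $G\mathcal A+\mathcal AG\subset\mathcal A$. The same holds for the bounded endomorphism $c=[D,V]$. On $\operatorname{Dom}D$ we have $(D^2+V)DG=D-cG$, that is,
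$$GD=DG+GcG.\tag{3.2}$$

**A parametrix.** Let $\mathcal C\subset\mathcal A$ consist of the smooth invariant kernels whose support is compact modulo $\Gamma$. Take an odd pseudodifferential parametrix of $D$ on $M$, supported close to the diagonal. Multiply it on the right by $V$ and lift it to $\tilde M$. This gives an operator $P$ with $DP=V-C$ and $C\in\mathcal C$. The space $\mathcal C$ is stable under multiplication by $D$, $P$ and $P^*$ on either side.

Set $Q=(D+P)G$. It is bounded and maps into $\operatorname{Dom}D$. We have $DQ=1-CG$, and hence $Q^*D=1-GC^*$ on $\operatorname{Dom}D$. Computing $Q^*DQ$ in two ways gives
$$Q=Q^*+GC^*Q-Q^*CG.$$
Here $C^*Q=C_1^*G$ and $Q^*C=GC_1$, where $C_1=(D+P^*)C\in\mathcal C$. Consequently
$$QC=GC_1+G(C_1^*-C_1)GC,\qquad 1-QD=GC^*-G(C_1^*-C_1)GD .$$
By (3.2), $C'GD=C'DG+C'GcG\in\mathcal A$ for every $C'\in\mathcal C$. So the four operators
$$1-DQ,\quad 1-QD,\quad(1-DQ)D,\quad Q(1-DQ)\tag{3.3}$$
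extend to elements of $\mathcal A$. They are given by fixed polynomial expressions in $G$, $c$, and elements of $\mathcal C$ lifted from $M$.

Let $R_0=1-QD$ on $S^+$ and $R_1=1-DQ$ on $S^-$. Since $DR_0=R_1D$ and $R_0Q=QR_1$, the matrices
$$e=\begin{pmatrix}R_0^2&(1+R_0)QR_1\\R_1D&1-R_1^2\end{pmatrix},\qquad e_-=\begin{pmatrix}0&0\\0&1\end{pmatrix}$$
are idempotents, and $e-e_-\in\mathcal A$. Define $\operatorname{Ind}_1^\Gamma D=[e]-[e_-]$.

**Proof of (1).** For idempotents with Hilbert–Schmidt difference, the trace of the difference class is $\tau((e-e_-)^3)$; see [C]. Since $(e-e_-)^2=\operatorname{diag}(R_0^2,R_1^2)$, this equals $\tau(R_0^4)-\tau(R_1^4)$.

Let $E_j^\pm$ be the two graded parts of $1_{[1/j,j]}(|D|)$. The operator $D^+$ is an isomorphism between their ranges, and it intertwines $E_j^+R_0^4E_j^+$ with $E_j^-R_1^4E_j^-$. These two operators therefore have equal traces. Letting $j\to\infty$ leaves only the contributions of the kernels. Since $R_0=1$ on $\ker D^+$ and $R_1^*=1$ on $\ker D^-$, we get $\tau(R_0^4)-\tau(R_1^4)=\operatorname{Ind}_{(2)}\tilde D$.

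**Proof of (2).** Summing kernels over $\Gamma_0$ is multiplicative and induces the stated map on $K_0$. In view of the formulas for (3.3), it suffices to show that it sends $G$ to the corresponding operator $G_0$ on $\tilde M/\Gamma_0$.

Let $\sigma$ denote summation of sections over $\Gamma_0$, and let $s\in C_c^\infty(\tilde M,S)$. By (3.1) for the covering $\tilde M\to\tilde M/\Gamma_0$, the sum $\sigma Gs$ converges absolutely and is in $L^2$. Testing against sections supported in evenly covered sets gives $(D^2+V)\sigma Gs=\sigma s$ weakly. Essential self-adjointness then gives $\sigma Gs=G_0\sigma s$. ∎

**Proof of Theorem A.** Let $a_C=\tau_C(\operatorname{Ind}_1^{\pi_1M}D)$ for the universal covering. The $L^2$-index of a covering equals that of one connected component, whose group is $\pi_1M/\ker\mu$. Theorem 3.1 therefore gives
$$\operatorname{Ind}_{(2)}\tilde D=\sum_{C\subset\ker\mu}a_C,\qquad\operatorname{Ind}D=\sum_Ca_C .$$
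Subtract, and apply the $\ell^1$-Bass theorem. ∎

## 4. Enlarging the metric

Let $(Z,g)$ be a closed Riemannian $n$-manifold with a Galois $\Gamma$-covering $\tilde Z$, and let $X$ be a compact metrizable $\Gamma$-space. A *family* of tensors is an equivariant map from $X$ to smooth tensors on $\tilde Z$ that is continuous in $C^\infty_{\rm loc}$. By cocompactness, each derivative of a family is uniformly bounded. A *path* of families is required to be a family over $X\times I$ for each compact time interval $I$.

Fix the measure $m=d\mathrm{vol}_g$. For another metric $h$, write $m=e^{-\psi}d\mathrm{vol}_h$ and define the weighted scalar curvature
$$\operatorname{Sc}(h)=\operatorname{scal}_h+2\Delta_h\psi-|d\psi|_h^2,\qquad\Delta=\operatorname{div}\nabla .$$
Integration by parts and the Cauchy–Schwarz inequality give, for compactly supported Lipschitz $u$,
$$\int(4|du|_h^2+\operatorname{scal}_hu^2)\,d\mathrm{vol}_h\ge\int\operatorname{Sc}(h)\,u^2\,d\mathrm{vol}_h.\tag{4.1}$$

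**Proposition 4.1** (cf. [O2, M2]). *Let $z_1,\dots,z_N$ be families of $[0,1]$-valued functions with $|dz_j|_g\le\ell$. There are paths of families of metrics $g_t\ge g$ and of $[0,1]$-valued functions $z_{j,t}$, for $t\in[0,\infty)$, starting at $g$ and $z_j$, such that:*

* *(a) $\operatorname{Sc}(g_t)\ge\operatorname{scal}_g-C_n\ell^2\log(2N)$, where $C_n$ depends only on $n$;*
* *(b) $|dz_{j,t}|_{g_t}\le2^{1-t}\ell$;*
* *(c) $z_{j,t}=z_j$ wherever $z_j\in\{0,1\}$.*

*Proof.* Put $\eta=N^{-1/2}$ and $\sigma=\ell/40$.

**Step 1: stretching along one function.** Choose a smooth nondecreasing $\theta$ with $\theta=\eta$ on $[0,\sigma]$, $\theta=1$ on $[2\sigma,\infty)$, and $\theta'\le2/\sigma$. Set
$$w(s)=\frac{\theta(s)\,s}{\sqrt{s^2+25\sigma^2}},\qquad q(s)=\sqrt{1-w(s)^2}.$$
Then $w'>0$, and $w\le\eta$ on $[0,\sigma]$.

The function $qs$ is nondecreasing and at most $5\sigma$. Indeed, $qs=5\sigma s/\sqrt{s^2+25\sigma^2}$ for $s\ge2\sigma$. For $s\le2\sigma$ we have $w\le2/5$ and $sw'\le2$, so $(q^2s^2)'=2s(1-w^2-sww')\ge0$. Since $q$ decreases,
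$$0\le\frac{d\log(qs)}{d\log s}\le1.\tag{4.2}$$

Given a metric $h$ and a function $v$, put $s=|dv|_h$ and $J=\frac{w(s)}s\nabla v$. This vector field is smooth and has length $w<1$. Define a metric $h'$ by
$$(h')^{-1}=h^{-1}-J\otimes J .$$
Then $h'\ge h$ and $|dv|_{h'}=qs\le5\sigma$.

For a vector field $Y$, put $\mathcal Q(Y)=(\operatorname{div}_mY)^2+2Y(\operatorname{div}_mY)$. This does not depend on a metric. On the set $\{dv\ne0\}$, with $\nu=\nabla v/s$, we claim that
$$\operatorname{Sc}(h')-\operatorname{Sc}(h)\ge(\nu w)^2+\mathcal Q(J).\tag{4.3}$$

Locally $h=s^{-2}dv^2+h_v$ and $h'=(qs)^{-2}dv^2+h_v$, where $h_v$ is the metric of the level set $\Sigma$. Let $\mathrm{II}$ and $H$ be its second fundamental form and mean curvature. The Gauss equation and the variation formula for $H$ give
$$\operatorname{scal}_h=\operatorname{scal}_\Sigma-|\mathrm{II}|^2-H^2-2\nu H-2s\,\Delta_\Sigma(1/s).$$
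Also,
$$\Delta_h\psi=\Delta_\Sigma\psi-\langle\nabla^\Sigma\log s,\nabla^\Sigma\psi\rangle+\nu\nu\psi+H\nu\psi,\qquad\operatorname{div}_m\nu=H-\nu\psi .$$
With $\psi_0=\psi+\log s$, these combine to
$$\operatorname{Sc}(h)=\big[\operatorname{scal}_\Sigma+2\Delta_\Sigma\psi_0-|\nabla^\Sigma\psi_0|^2\big]-|\nabla^\Sigma\log s|^2-|\mathrm{II}|^2-\mathcal Q(\nu).$$
Since $m=e^{-\psi_0}\,dv\,d\mathrm{vol}_{h_v}$, the bracket is the same for $h$ and $h'$. Passing to $h'$ replaces $s,\mathrm{II},\nu$ by $qs,q\,\mathrm{II},q\nu$. By (4.2),
$$\operatorname{Sc}(h')-\operatorname{Sc}(h)\ge\mathcal Q(\nu)-\mathcal Q(q\nu).$$
For any function $\alpha$,
$$\mathcal Q(\alpha\nu)=\alpha^2\mathcal Q(\nu)+2(\operatorname{div}_m\nu)\,\nu(\alpha^2)+\nu\nu(\alpha^2)-(\nu\alpha)^2 .$$
As $q^2+w^2=1$, we obtain $\mathcal Q(q\nu)+\mathcal Q(w\nu)=\mathcal Q(\nu)-(\nu q)^2-(\nu w)^2$. This proves (4.3).

**Step 2: the equation for $v$.** Put $a_0=24\ell\log(1+1/\eta)$. Choose a smooth odd function $a$ with $0\le a'\le12a_0$, $a'(0)>0$, and $a=a_0$ on $[1/6,\infty)$. Let $b$ solve
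$$b'=\frac{a\,b(1+b)}{4\ell},\qquad b(1/6)=\eta .$$
The derivative of $\log\frac b{1+b}$ is $a/4\ell$. Hence $b$ is positive and even, $b\le\eta$ on $[-1/6,1/6]$, and $b\to\infty$ at $\pm1/3$. For $|y|<1/3$ and $0\le w\le1$, put $\varrho=\sqrt{w^2+b(y)^2}$ and $B(y,w)=a(y)\varrho$. Then
$$B_y=a'\varrho+\frac{a^2b^2(1+b)}{4\ell\varrho}>0,\qquad B^2-w^2B_w^2\ge a^2b^2.\tag{4.4}$$

*Claim. For families $h$ and $z$ there is a unique family $v$ with $|v-z|<1/3$ and*
$$\operatorname{div}_mJ=B\big(v-z,\,w(|dv|_h)\big).\tag{4.5}$$

Fix $x\in X$. We use the continuity method for the data $tz$, $0\le t\le1$, in the space $C_b^{2,\alpha}(\tilde Z)$ of functions of finite global Hölder norm, subject to $\sup|v-tz|<1/3$. At $t=0$ take $v=0$.

The equation is smooth in $dv$. It is elliptic, because its principal coefficient has eigenvalues $w/s$ and $w'$. By Schauder theory, each derivative of a solution is bounded. The maximum principle therefore applies along maximizing sequences, on which the gradient tends to zero and the Hessian is asymptotically nonpositive.

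Applied to $\pm(v-tz)$, it bounds $\pm B$ along such sequences in terms of $h$ and $\|z\|_{C^2}$. Hence $|v-tz|\le y_0<1/3$ uniformly, and so $B_y\ge\lambda>0$ uniformly.

Next, differentiate (4.5) in the direction $\nabla v$. Along a maximizing sequence for $s^2$, Bochner's formula gives
$$B_y\big(s^2-t\langle dz,dv\rangle\big)\le-\frac ws\Big(|\nabla^2v|^2+(\operatorname{Ric}_h+\nabla^2\psi)(\nabla v,\nabla v)\Big)+o(1).$$
Thus $\sup s\le\|dz\|_\infty+\lambda^{-1}\|\operatorname{Ric}_h+\nabla^2\psi\|_\infty$. The equation is now uniformly elliptic. Interior $C^{1,\alpha}$ estimates and Schauder estimates [GT, Chapters 13 and 6] bound all derivatives, uniformly in $t$ and $x$. This gives closedness.

The linearization is uniformly elliptic with zeroth-order coefficient $-B_y\le-\lambda$. Solving Dirichlet problems on an exhaustion shows that it is an isomorphism $C_b^{2,\alpha}\to C_b^\alpha$. This gives openness.

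The difference of two solutions satisfies a linear equation of the same type, so the solution is unique. Uniqueness and the uniform bounds give equivariance and continuity in $x$. The claim follows.

**Step 3: the loss of curvature.** If $|dz|_h\le\ell$ and $v$ solves (4.5), then
$$\operatorname{Sc}(h')\ge\operatorname{Sc}(h)-48a_0\big(\ell\eta^2+(Jz)^2/\sigma\big).\tag{4.6}$$
On the interior of $\{dv=0\}$ we have $h'=h$. By continuity, it suffices to work where $dv\neq0$. There, (4.3) and completion of the square in $\nu w$ give
$$\begin{aligned}\operatorname{Sc}(h')-\operatorname{Sc}(h)&\ge(\nu w)^2+B^2+2wB_w\,\nu w+2wB_y(s-\nu z)\\&\ge B^2-w^2B_w^2-2wB_y(\nu z-s)_+ .\end{aligned}$$
We have $(\nu z-s)_+\le\ell$ and $w(1+b)\le2\varrho$. By (4.4), the contribution of the second summand of $B_y$ is therefore absorbed by $a^2b^2$.

The remaining loss is $2a'w\varrho(\nu z-s)_+$, and it occurs only where $b\le\eta$. If $w\le\eta$, it is at most $48a_0\ell\eta^2$. If $w>\eta$, then $s>\sigma$, so $(\nu z-s)_+\le(\nu z)^2/\sigma$, and the loss is at most $48a_0(Jz)^2/\sigma$. This proves (4.6).

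**Step 4: iteration.** Suppose $|dz_j|_{h_0}\le\ell$ for all $j$. For $t\in[0,1]$ and $j=1,\dots,N$ in turn, solve (4.5) with data $(h_{j-1},tz_j)$. Call the solution $v_j$ and its vector field $J_j$, and put $h_j=h_{j-1}'$. By the claim, applied over $X\times[0,1]$, the metric $h_N$ is a path of families starting at $h_0$.

Since $\sum_jJ_j\otimes J_j=h_0^{-1}-h_N^{-1}\le h_0^{-1}$, we have $\sum_j|J_j|_{h_0}^2\le n$. Hence $\sum_j(J_jz_j)^2\le n\ell^2$. Summing (4.6), the total loss is at most
$$48a_0\ell(1+40n)\le C_n'\ell^2\log(2N).$$

Choose a smooth $\zeta$ with $\zeta=0$ on $(-\infty,1/3]$, $\zeta=1$ on $[2/3,\infty)$, and $0\le\zeta'\le4$. At $t=1$, put $z_j'=\zeta(v_j)$. Then $|dz_j'|_{h_N}\le20\sigma=\ell/2$. Since $|v_j-z_j|<1/3$, we have $z'_j=z_j$ wherever $z_j\in\{0,1\}$. Keeping the metric fixed, move linearly from $z_j$ to $z_j'$.

Start with $h_0=g$ and perform this procedure on each time interval $[k,k+1]$, with $2^{-k}\ell$ in place of $\ell$. The losses form a geometric series, and (a)–(c) follow. ∎

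## 5. Proof of Theorem B

We use two published theorems about the reduced assembly map.

* **Lück [L].** For a discrete group $G$, the canonical trace maps the image of $K_0^{\rm top}(G)\to K_0(C_r^*G)$ into $\Lambda^G$.
* **Chabert, Echterhoff and Oyono-Oyono [CEO, §2].** Let $G=A\rtimes\Gamma$ be countable, and suppose $A\rtimes F$ satisfies the Baum–Connes conjecture for every finite $F\le\Gamma$. Then the partial assembly map $K_*^{\rm top}(G)\to K_*^{\rm top}(\Gamma;C_r^*A)$ is bijective and is compatible with the two assembly maps to $K_*(C_r^*G)$.

For closed $M$, Theorem B follows from [A]. So assume $M$ is noncompact.

### 5.1. Localizing the index

Put $\delta=\sqrt{\kappa/8}$. Choose a smooth odd real function $\chi$ with $\chi=1$ on $[\delta,\infty)$, and set $f=-e^{i\pi\chi}-1$. Then
$$\operatorname{supp}f\subset[-\delta,\delta],\qquad f(0)=-2,\qquad|1+f|=1,\qquad f(-\lambda)=\overline{f(\lambda)}.$$
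Constants written $C$ depend only on $f$. The next lemma is in the spirit of [R].

**Lemma 5.1.** *Let $D'$ be a Dirac operator on a complete manifold, and let $\psi$ be a bounded smooth function with bounded gradient.*

1. *$\|[f(D'),\psi]\|\le C\|d\psi\|_\infty$.*
2. *If $\operatorname{supp}\psi$ lies in an open set $U$ such that $\|D's\|\ge2\delta\|s\|$ for all $s\in C_c^\infty(U)$, then $\|\psi f(D')\|\le C\|d\psi\|_\infty$.*

*Proof.* The first claim follows from Fourier inversion and $\|[e^{itD'},\psi]\|\le|t|\,\|d\psi\|_\infty$. For the second, let $E=1_{[-\delta,\delta]}(D')$. Then
$$2\delta\|\psi E\|\le\|D'\psi E\|\le\|d\psi\|_\infty+\delta\|\psi E\|.\qquad∎$$

Let $\varepsilon$ be the grading and $e_-=(1-\varepsilon)/2$. For an invertible self-adjoint $F$ with $F-\varepsilon$ in a given ideal, write $[F]=[1_{<0}(F)]-[e_-]$ in the $K_0$-group of that ideal.

For any $\theta>0$, completeness gives $\phi\in C_c^\infty(M,[0,1])$ with $\phi=1$ near $K$ and $|d\phi|\le\theta$. Lemma 5.1, applied to $1-\phi$, gives
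$$\|f(\tilde D)-\phi f(\tilde D)\phi\|\le C\theta.\tag{5.1}$$
By finite propagation and Rellich's lemma, $\phi f(\tilde D)\phi$ lies in $\mathbb K\otimes C_r^*\Gamma$, where $\mathbb K$ denotes the compact operators. Since $\theta$ is arbitrary, so does $f(\tilde D)$. The operator $\varepsilon(1+f(\tilde D))$ is a self-adjoint unitary, so we may put
$$\xi=[\varepsilon(1+f(\tilde D))]\in K_0(C_r^*\Gamma).$$
By Proposition 2.1, $f(\tilde D)$ is $\tau$-trace class. Off the kernel, $\operatorname{sgn}\tilde D$ conjugates $\varepsilon f(\tilde D)$ to its negative. Thus
$$\tau(\xi)=-\tfrac12\tau(\varepsilon f(\tilde D))=\operatorname{Ind}_{(2)}\tilde D.\tag{5.2}$$

Now fix $\theta$ small in terms of $f$ only, and fix $\phi$. Choose $L$ with $\int_{|t|>L}|\hat f|<\theta$. Choose a compact connected smooth domain $W$ whose interior contains the closed $L$-neighbourhood of $\operatorname{supp}\phi$.

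Let $Z$ be the double of $W$, with the doubled covering $\tilde Z$. After a modification near $\partial W$, the metric and the graded Dirac bundle extend to $Z$. As usual, the second copy has the opposite grading and is glued by Clifford multiplication by the normal. Let $D_0$ be the Dirac operator on $\tilde Z$.

By finite propagation speed, $\phi f(D_0)\phi$ and $\phi f(\tilde D)\phi$ differ by at most $C\theta$, as operators on $L^2(\pi^{-1}W,S)$. Together with (5.1), this gives
$$\xi=[\varepsilon(1+\phi f(D_0)\phi)].\tag{5.3}$$
Let $U\subset\tilde Z$ be an invariant open neighbourhood of $\operatorname{supp}\phi(1-\phi)$ on which $\mathcal R\ge\kappa$.

### 5.2. A group of colourings

Fix a prime $p$, a point $o\in\tilde Z$, and a large $r\ge\operatorname{diam}Z$. Put
$$\Sigma=\{\sigma\in\Gamma\setminus\{1\}:d(o,\sigma o)\le8r\},\qquad N=|\Sigma|+1.$$
Volume comparison gives $\log N=O(r)$. We fix $r$ so large that
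$$C_nr^{-2}\log(2N)\le2\kappa.\tag{5.4}$$

For $\sigma\in\Sigma$, let $k_\sigma$ be the order of $\sigma$ if this is finite, and let $k_\sigma=p$ otherwise. Put $\Omega=\prod_{\sigma\in\Sigma}\mathbb Z/k_\sigma$, and define
$$\bar X=\{x\in\Omega^\Gamma:\ x_\sigma(\gamma\sigma)-x_\sigma(\gamma)\text{ is independent of }\gamma,\text{ for each }\sigma\in\Sigma\}.$$
This is a compact abelian group, on which $\Gamma$ acts by automorphisms through left translation.

The differences define an invariant continuous homomorphism $\bar X\to\Omega$. It is onto: for a prescribed difference $d$, set $x_\sigma(\gamma\sigma^i)=id$, with $\gamma$ running through representatives of $\Gamma/\langle\sigma\rangle$. Let $X$ be the preimage of $(1,\dots,1)$. It is an invariant clopen set of Haar measure $1/|\Omega|$.

Each $x\in X$ is a proper colouring of the graph on $\Gamma$ with edges $\{\gamma,\gamma\sigma\}$. Go through its finitely many colour classes in a fixed order, and give each vertex the least number not yet given to a neighbour. This produces a proper colouring $c_x:\Gamma\to\{1,\dots,N\}$, which depends continuously and equivariantly on $x$.

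Choose a smooth $\beta:\tilde Z\to[0,1]$, equal to $1$ on $B(o,r)$ and supported in $B(o,4r)$, with $|d\beta|\le1/r$. Define the families
$$z_j(x,y)=\sum_{\gamma:\ c_x(\gamma)=j}\beta(\gamma^{-1}y).$$
The summands have disjoint supports, and $\max_jz_j=1$ everywhere. Apply Proposition 4.1 with $\ell=1/r$ to obtain $g_t$ and $z_{j,t}$.

Let $\beta_{\gamma,t}$ equal $z_{c_x(\gamma),t}$ on $\gamma\operatorname{supp}\beta$, and $0$ elsewhere. By (c), it is smooth and $\sum_\gamma\beta_{\gamma,t}\ge1$. At most $N$ of these functions are nonzero at any point.

Let $\mathcal P$ be the flag complex of our graph, with the $\ell^1$ metric. It is a proper cocompact $\Gamma$-space. The formula
$$\Phi_t=\frac{\sum_\gamma\beta_{\gamma,t}\,[\gamma]}{\sum_\gamma\beta_{\gamma,t}}$$
defines a continuous path of equivariant maps $X\times\tilde Z\to\mathcal P$. By (b),
$$\sup_{x\in X}\operatorname{Lip}_{g_t}\Phi_t(x,\cdot)\longrightarrow0\qquad(t\to\infty).\tag{5.5}$$

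### 5.3. The deformed Dirac operators

Locally $S$ is the spinor bundle tensored with a Hermitian bundle $E$ with connection. Identify $(T\tilde Z,g_t)$ with $(T\tilde Z,g)$ by the positive symmetric isometry. Use the spin connection of $g_t$, and keep the connection on $E$. This prescription is globally defined and gives a family of graded Dirac operators $D_t$ on $S$.

Take a $g$-orthonormal frame $v_i$ such that $\lambda_iv_i$ is $g_t$-orthonormal. Then $0<\lambda_i\le1$, and the curvature term of $D_t$ is
$$\tfrac14\operatorname{scal}_{g_t}+\mathcal F(\lambda),\qquad\mathcal F(\lambda)=\sum_{i<j}\lambda_i\lambda_j\,c(v_i)c(v_j)F^E(v_i,v_j),$$
where $c$ is Clifford multiplication for $g$ and $F^E$ is the curvature of $E$.

Since $\mathcal F$ is affine in each variable, $\mathcal F(\lambda)$ is a convex combination of the operators $\mathcal F(\pm1,\dots,\pm1)$. Each of these is conjugate, by a product of the $c(v_i)$, to $\mathcal F(1,\dots,1)=\mathcal R-\frac14\operatorname{scal}_g$. So $\mathcal F(\lambda)\ge\kappa-\frac14\operatorname{scal}_g$ on $U$. Kato's inequality, (4.1), Proposition 4.1(a) and (5.4) now give, for $s\in C_c^\infty(U)$,
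$$\|D_ts\|^2\ge\int\Big(\kappa+\tfrac14\big(\operatorname{Sc}(g_t)-\operatorname{scal}_g\big)\Big)|s|^2\,d\mathrm{vol}_{g_t}\ge\tfrac\kappa2\|s\|^2=(2\delta)^2\|s\|^2 .$$

Multiplication by the square root of the volume density lets us regard all $D_t$ as acting on the Hilbert $C(X)$-module $\mathcal E=C(X,L^2(\tilde Z,S;m))$. Consider the equivariant families of operators $(T_x)$ that have uniformly $\Gamma$-compact support and for which $\psi T_x$ is compact and norm continuous in $x$, for every $\psi\in C_c(\tilde Z)$. Let $\mathcal K$ be their norm closure. A fundamental domain gives
$$\mathcal K\cong\mathbb K\otimes(C(X)\rtimes_r\Gamma).$$
By finite propagation and Rellich's lemma, $f(D_t)\in\mathcal K$. It is norm continuous in $t$ by the resolvent identity, since the $D_t$ have the common domain $H^1$ and their coefficients vary continuously in the uniform norm.

Put $F_t=\varepsilon(1+\phi f(D_t)\phi)$, a self-adjoint operator. Since $g_t\ge g$, we have $|d\phi|_{g_t}\le\theta$. Lemma 5.1(1) and the identity $f+\bar f=-|f|^2$ show that $F_t^2$ is within $C\theta$ of $1-\phi^2(1-\phi^2)|f|^2(D_t)$. Lemma 5.1(2) then gives
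$$\|F_t^2-1\|\le C\theta<\tfrac12\qquad\text{for all }t.$$
So $e_t=1_{<0}(F_t)$ is a norm-continuous path of projections with $e_t-e_-\in\mathcal K$. By (5.3), $[e_0]-[e_-]$ is the image $\xi_X$ of $\xi$ in $K_0(C(X)\rtimes_r\Gamma)$. The Cauchy integral formula and Lemma 5.1(1) give
$$\|[e_t,\psi]\|\le C\operatorname{Lip}_{g_t}\psi.\tag{5.6}$$

### 5.4. The class $\xi_X$ is in the image of the assembly map

We turn the path $e_t$ into a Kasparov cycle by a shift construction, as in the theory of localization algebras [QR].

Choose $0=t_0<t_1<\cdots\to\infty$ so that the numbers $\|e_{t_{k+1}}-e_{t_k}\|$ are less than $1/2$ and tend to zero, and so that $\sup d(\Phi_{t_{k+1}},\Phi_{t_k})\to0$. On $\ell^2(\mathbb Z)\otimes\mathcal E$, define a diagonal projection $\mathbf e$ and a diagonal representation $\varpi$ of $C_0(\mathcal P)$. Their $k$-th entries are
$$\mathbf e_k=\begin{cases}e_{t_k},&k\ge0,\\e_-,&k<0,\end{cases}\qquad\varpi_k(u)=u\circ\Phi_{t_{\max(k,0)}} .$$
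Let $\mathsf U$ be the bilateral shift, and put
$$\begin{aligned}T&=(\mathbf e\mathsf U+1-\mathbf e)(e_-\mathsf U^*+1-e_-)\\&=1+(\mathbf e-e_-)(\mathsf U-1)(e_-\mathsf U^*+1-e_-).\end{aligned}$$

The operator $T$ is $\Gamma$-invariant. Since $[\mathsf U,\mathbf e]$ lies in $\mathcal K'=\mathbb K(\ell^2\mathbb Z)\otimes\mathcal K$, it is unitary modulo $\mathcal K'$. Also, $\varpi(C_0(\mathcal P))\mathcal K'$ consists of compact operators on $\ell^2(\mathbb Z)\otimes\mathcal E$.

If $u$ is a barycentric coordinate, then $[T,\varpi(u)]$ is a band matrix with compact entries. Its rows with $k<0$ vanish. Its entries tend to zero as $k\to+\infty$, by (5.5), (5.6) and the choice of the $t_k$. So this commutator is compact. The barycentric coordinates generate $C_0(\mathcal P)$, so $(\varpi,T)$ defines a class in $KK_0^\Gamma(C_0(\mathcal P),C(X))$.

We compute its image under assembly from the definition in [BCH]. Let $u_\gamma$ be the barycentric coordinates, normalized so that $\sum u_\gamma^2=1$. One replaces $T$ by the properly supported operator
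$$T'=\sum_\gamma\varpi(u_\gamma)\,T\,\varpi(u_\gamma),$$
and takes its index on the $C(X)\rtimes_r\Gamma$-module obtained by completing the compactly supported vectors. Since $u_\gamma\circ\Phi_t$ is supported in $\gamma\operatorname{supp}\beta$ for all $t$, compact support over $\mathcal P$ is the same as compact support over $\tilde Z$. The algebra of compact operators on this module is therefore $\mathcal K'$.

We check that $T'-T\in\mathcal K'$. It is a band matrix with entries in $\mathcal K$. For independent random signs $\omega_\gamma$, put $u_\omega=\sum\omega_\gamma u_\gamma$. These functions are uniformly bounded and uniformly Lipschitz, and $T'-T$ is the expectation of $\varpi(u_\omega)[T,\varpi(u_\omega)]$. So its entries tend to zero, as before.

The assembled class is thus the index of $T$ in $K_0(\mathcal K')$. The second factor of $T$ is unitary. The first agrees modulo $\mathcal K'$ with $\mathbf e\mathsf U\mathbf e+1-\mathbf e$. The components
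$$\mathbf e_{k+1}\mathbf e_k:\operatorname{ran}\mathbf e_k\to\operatorname{ran}\mathbf e_{k+1}$$
of $\mathbf e\mathsf U\mathbf e$ are uniformly invertible for $k\ne-1$. The component $e_0e_-$ at $k=-1$ has index $[e_-]-[e_0]=-\xi_X$. Hence $\xi_X$ is in the image of the assembly map for $\Gamma$ with coefficients in $C(X)$.

### 5.5. Conclusion

Let $A$ be the Pontryagin dual of $\bar X$. It is a countable abelian group whose exponent divides $|\Omega|$. Put $G=A\rtimes\Gamma$. Then $C_r^*G=C(\bar X)\rtimes_r\Gamma$ has $C(X)\rtimes_r\Gamma$ as a direct summand.

By §5.4 and naturality, $\xi_X\in K_0(C_r^*G)$ comes from $K_0^{\rm top}(\Gamma;C_r^*A)$. For finite $F\le\Gamma$, the group $A\rtimes F$ is locally finite, so it satisfies the Baum–Connes conjecture. By [CEO], $\xi_X$ comes from $K_0^{\rm top}(G)$.

The canonical trace of $G$ restricts to Haar measure on $C(\bar X)$. Lück's theorem and (5.2) therefore give
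$$|\Omega|^{-1}\operatorname{Ind}_{(2)}\tilde D=\tau_G(\xi_X)\in\Lambda^G .$$
A prime dividing the order of a finite subgroup of $G$ either is $p$ or divides the order of a finite subgroup of $\Gamma$. Hence $\operatorname{Ind}_{(2)}\tilde D\in\Lambda^\Gamma[1/p]$. The prime $p$ was arbitrary, so
$$\operatorname{Ind}_{(2)}\tilde D\in\Lambda^\Gamma[1/2]\cap\Lambda^\Gamma[1/3]=\Lambda^\Gamma.\qquad∎$$

## 6. Rho invariants and sharpness

**Proof of Corollary C.** We use the bordism method of [PS], after a step that removes any need for $Y$ to bound.

Let $u:Y\to B\Gamma$ classify the covering, and put $d=\dim Y$ and $k=d+1$. For $I\subset\{1,\dots,k\}$, let $u_I:Y\to(B\Gamma)^k$ have $i$-th component $u$ if $i\in I$, and the base point otherwise. Let $r_i$ collapse the $i$-th factor to the base point.

In the standard splitting of the bordism of a product, $\prod_i(1-r_{i*})$ projects onto the summand $\tilde\Omega_d^{\rm spin}((B\Gamma)^{\wedge k})$. This summand vanishes, because the smash product is $d$-connected. Hence
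$$\sum_I(-1)^{|I|}[Y,u_I]=0\quad\text{in }\Omega_d^{\rm spin}\big((B\Gamma)^k\big).$$

Choose a null-bordism $W$, with its $\Gamma^k$-covering and a metric that is a product near the boundary, and attach cylinders. Each component satisfies (H). The Atiyah–Patodi–Singer theorem and its $L^2$ version for cylindrical ends [APS, V, PS] have the same local term, and the boundary operators are invertible. Subtracting them gives
$$\operatorname{Ind}_{(2)}\tilde D-\operatorname{Ind}D=-\tfrac12\sum_I(-1)^{|I|}\rho_{(2)}(Y,u_I).$$

For $I=\emptyset$ the covering is trivial, and its rho invariant is $0$. For $I\ne\emptyset$ it is induced from $\tilde Y$ along an injection $\Gamma\to\Gamma^k$, and its rho invariant is $\rho_{(2)}(Y)$. The right side therefore equals $\frac12\rho_{(2)}(Y)$.

By Theorem B, the left side lies in $\Lambda^{\Gamma^k}=\Lambda^\Gamma$. By Theorem A, it vanishes when $\Gamma$ is torsion-free. ∎

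**The hypothesis $\kappa>0$ is necessary.** On the flat cylinder $M=\mathbb R\times(\mathbb R/2\pi\mathbb Z)$, take the twisted Dirac operator
$$D^+=\partial_x-i\partial_y+\alpha(x),$$
where $\alpha$ is smooth and equals constants $\alpha_\pm$ near $\pm\infty$, with $0<\alpha_-<\alpha_+<1$. Then $\mathcal R=0$ outside a compact set, and $D^2$ is even uniformly positive near infinity on $M$.

The Fourier mode $e^{i\omega y}$ contributes one dimension to $\ker D^+$ exactly when $-\alpha_+<\omega<-\alpha_-$. It never contributes to $\ker D^-$. On $M$ we have $\omega\in\mathbb Z$, so $\operatorname{Ind}D=0$. On the $\mathbb Z$-covering $\mathbb R^2$ we have $\omega\in\mathbb R$, so $\operatorname{Ind}_{(2)}\tilde D=\alpha_+-\alpha_-$. This can be any number in $(0,1)$.
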